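# A short proof of the variational bounds for the free energy of an interacting many-particle system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adams, Collevecchio and König bounded the limiting free energy of the Bose gas with a repulsive pair potential by two variational formulas over stationary processes of Brownian loops. Their bounds agree at high temperature and at low density. We give an elementary proof of this theorem for empty, Dirichlet and periodic boundary conditions. Both bounds come from one construction, which fills space with independent copies of a loop configuration confined to a cube. The proof needs no large-deviations principle, compactness argument or ergodic theorem, and it dispenses with one hypothesis on the potential.

## 1. Introduction and main results

This paper gives a new proof of the main theorem of [1], which concerns interacting bosons at fixed positive temperature and density. Earlier work and the origin of the ideas are discussed in Section 1.4.

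### 1.1. The model

Fix $d\in\mathbb N$ and $\beta,\rho\in(0,\infty)$. Put $\Lambda_L=[-\frac L2,\frac L2)^d$ and $L_N=(N/\rho)^{1/d}$. Let $\mu^{(t)}_{x,y}$ be the Brownian bridge measure from $x$ to $y$ in time $t$, with total mass $(4\pi t)^{-d/2}e^{-|x-y|^2/4t}$. For a cube $\Lambda=\Lambda_L$, let $\mu^{(\mathrm{bc},t)}_{x,y}$ be

- this measure itself if $\mathrm{bc}=\varnothing$;
- its restriction to paths that stay in $\Lambda$ if $\mathrm{bc}=\mathrm{Dir}$;
- the bridge measure on the torus $\mathbb R^d/L\mathbb Z^d\cong\Lambda$ if $\mathrm{bc}=\mathrm{per}$, in which case distances are measured on the torus.

We write $m[\psi]$ or $\langle m,\psi\rangle$ for $\int\psi\,dm$, and $m[\psi;\mathcal B]$ for $\int_{\mathcal B}\psi\,dm$. The partition function is

$$
Z_N^{(\mathrm{bc})}(\beta,\Lambda)=\frac1{N!}\sum_{\sigma\in\mathfrak S_N}\int_{\Lambda^N}dx\ \bigotimes_{i=1}^N\mu^{(\mathrm{bc},\beta)}_{x_i,x_{\sigma(i)}}\Big[e^{-\sum_{i<j}\int_0^\beta v(|B^{(i)}_s-B^{(j)}_s|)\,ds}\Big].\tag{1.1}
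$$

**Assumption (v).** The potential $v\colon[0,\infty)\to[0,\infty]$ is measurable. There are $h>d$, $A\ge0$ and $R_0>0$ with $v(t)\le At^{-h}$ for $t\ge R_0$. Moreover, $\alpha(v)=\int_{\mathbb R^d}v(|x|)\,dx<\infty$.

### 1.2. The reference process

A *loop* of length $\ell(f)=k\in\mathbb N$ is a continuous map $f\colon[0,k\beta]\to\mathbb R^d$ with $f(0)=f(k\beta)$. Its *root* is $f(0)$. Let $E$ be the space of all loops. A *configuration* is a set $\omega\subset E$ with finitely many loops rooted in each bounded set. In the language of [1], it is the marked point configuration $\{(f(0),f):f\in\omega\}$. Shifts move each loop together with its root.

We write $\omega_\Lambda$ for the loops of $\omega$ rooted in $\Lambda$, and $P_\Lambda$ for the law of $\omega_\Lambda$ under $P$. The set of shift-invariant laws on configurations is $\mathcal P_\theta$. The reference law $Q\in\mathcal P_\theta$ is the Poisson process with intensity

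$$
\nu=\sum_{k\ge1}\frac1k\int_{\mathbb R^d}dx\,\mu^{(k\beta)}_{x,x}.
$$

Per unit volume, its loops of length $k$ have intensity $q_k=(4\pi\beta)^{-d/2}k^{-1-d/2}$. The total intensity is

$$
\overline q=\sum_{k\ge1}q_k=\frac{\zeta(1+d/2)}{(4\pi\beta)^{d/2}}.
$$

The interaction of two loops is

$$
T(f,g)=\frac12\sum_{i=0}^{\ell(f)-1}\sum_{j=0}^{\ell(g)-1}\mathbf 1_{\{(f,i)\ne(g,j)\}}\int_0^\beta v\big(|f(i\beta+s)-g(j\beta+s)|\big)\,ds .
$$

A finite configuration has energy $V(\omega)=\sum_{f,g\in\omega}T(f,g)$ and particle number $\ell(\omega)=\sum_{f\in\omega}\ell(f)$.

### 1.3. The limiting free energy

Let $U=\Lambda_1$ and let $H(\cdot\mid\cdot)$ denote relative entropy. For a configuration $\omega$ and $P\in\mathcal P_\theta$, put

$$
N_U^{(\ell)}(\omega)=\ell(\omega_U),\qquad
\Phi_\beta(\omega)=\sum_{f\in\omega_U}\sum_{g\in\omega}T(f,g),\qquad
I_\beta(P)=\lim_{L\to\infty}\frac{H(P_{\Lambda_L}\mid Q_{\Lambda_L})}{L^d}.
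$$

The limit exists [7, Proposition 2.6]. We do not rely on this, since the proofs work verbatim with $\limsup$. With $F(P)=I_\beta(P)+\langle P,\Phi_\beta\rangle$, define

$$
\chi^{(=)}(\beta,r)=\inf\big\{F(P):P\in\mathcal P_\theta,\ \langle P,N_U^{(\ell)}\rangle=r\big\},\qquad
\chi^{(\le)}(\beta,\rho)=\inf_{0\le r\le\rho}\chi^{(=)}(\beta,r).
$$

Finally, let $\mathcal D_v=\{(\beta,\rho):(4\pi\beta)^{-d/2}\ge\rho e^{\beta\rho\alpha(v)}\}$.

**Theorem 1.1** ([1, Theorem 1.2]). *Under Assumption (v), for all $\beta,\rho\in(0,\infty)$ and $\mathrm{bc}\in\{\varnothing,\mathrm{Dir},\mathrm{per}\}$,*

$$
\limsup_{N\to\infty}\frac1{|\Lambda_{L_N}|}\log Z_N^{(\mathrm{bc})}(\beta,\Lambda_{L_N})\le\overline q-\chi^{(\le)}(\beta,\rho)\tag{1.2}
$$

*and*

$$
\liminf_{N\to\infty}\frac1{|\Lambda_{L_N}|}\log Z_N^{(\mathrm{bc})}(\beta,\Lambda_{L_N})\ge\overline q-\begin{cases}\chi^{(\le)}(\beta,\rho)&\text{if }(\beta,\rho)\in\mathcal D_v,\\ \chi^{(=)}(\beta,\rho)&\text{otherwise.}\end{cases}\tag{1.3}
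$$

On $\mathcal D_v$ the limiting free energy is therefore $\beta^{-1}(\chi^{(\le)}(\beta,\rho)-\overline q)$. The additional hypothesis $\liminf_{r\to0}v(r)>0$ of [1] is not needed. As in [1], the proof of (1.2) does not use $\alpha(v)<\infty$.

For Dirichlet boundary conditions, the argument also yields the limit outside $\mathcal D_v$.

**Proposition 1.2.** *Under Assumption (v), for all $\beta,\rho\in(0,\infty)$,*

$$
\lim_{N\to\infty}\frac1{|\Lambda_{L_N}|}\log Z_N^{(\mathrm{Dir})}(\beta,\Lambda_{L_N})=\overline q-\chi^{(=)}(\beta,\rho).
$$

### 1.4. Earlier work and discussion

The proof in [1] applies the large-deviations principle of Georgii and Zessin [7] to the stationary empirical field. Neither the energy nor the particle number is a continuous function of that field. This leads to several truncations, a thinning argument, a second-moment estimate, an ergodic approximation and McMillan's theorem. Each boundary condition then requires further adaptation.

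We instead compare partition functions directly with $F$, using two observations.

1. The loops that come near the boundary of a cube have intensity of smaller order than its volume. Since $v\ge0$, deleting them lowers the energy and costs a negligible amount of entropy. This treats the three boundary conditions together and replaces all truncations.
2. The mean interaction between independent configurations in different cubes is controlled by their *mean* particle numbers. Tiling a finite-volume Gibbs measure thus gives a competitor for $\chi^{(=)}$, which proves the upper bound. Tiling a piece of any competitor gives a trial law for the partition function, which proves the lower bound.

The individual tools are known. The cycle expansion goes back to Feynman [3] and Ginibre [8], and its Poisson form is taken from [1]. Separating cubes by corridors is the classical method of Fisher [4] and Ruelle [10]. Independent blocks with a random shift are standard in the theory of Gibbs measures [5, 6], and they appear in the ergodic approximation in [1]. The change of measure in Proposition 3.4 is the usual one for large-deviations lower bounds. Lemma 3.3 is a version of [1, Lemma 3.4] and uses the same Jensen argument. We prove every statement we need. Our contribution is to show that these tools suffice.

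The closest later work is by König [9]. Using mesoscopic boxes and large deviations, he obtains a formula for all $\beta$ and $\rho$ in terms of loops and interlacements, and he shows that it equals a version without interlacements. We therefore claim no priority for Proposition 1.2. His framework keeps track of the particles in long loops, about which our proof gives no information. For infinite-volume limits of the path measures, see Bellot, Dereudre and Maïda [2].

## 2. Rewrite of the partition function

In this section we expand (1.1) in loops and introduce the confined system on which the proof is carried out.

For a finite diffuse measure $m$ on loops, regard $\Pi_m=\sum_{j\ge0}m^{\otimes j}/j!$ as a measure on finite configurations. It is $e^{m(E)}$ times the Poisson law with intensity $m$. In particular, $\Pi_{m+m'}$ is the image of $\Pi_m\otimes\Pi_{m'}$ under taking unions.

**Lemma 2.1** (Cycle expansion). *Let $\nu^{(\mathrm{bc})}$ be the restriction of $\sum_{k\le N}\frac1k\int_\Lambda dx\,\mu_{x,x}^{(\mathrm{bc},k\beta)}$ to loops with $f(i\beta)\in\Lambda$ for all $i$. Then*

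$$
Z_N^{(\mathrm{bc})}(\beta,\Lambda)=\Pi_{\nu^{(\mathrm{bc})}}\big[e^{-V};\ \ell(\omega)=N\big],
$$

*where $V$ is computed with the torus distance if $\mathrm{bc}=\mathrm{per}$.*

*Proof.* Exactly $N!/\prod_k(\lambda_k!\,k^{\lambda_k})$ permutations have $\lambda_k$ cycles of length $k$ for each $k$, and they contribute equally to (1.1). In a $k$-cycle, integrate all points but one, say $x$, over $\Lambda$. By the Markov property, its bridges join into a loop governed by $\mu_{x,x}^{(\mathrm{bc},k\beta)}$, restricted as stated. The exponent in (1.1) becomes $-V$. If $\nu_k$ denotes the part of $\nu^{(\mathrm{bc})}$ of length $k$, then (1.1) equals

$$
\sum_{\lambda:\ \sum_kk\lambda_k=N}\Big(\bigotimes_k\frac{\nu_k^{\otimes\lambda_k}}{\lambda_k!}\Big)\big[e^{-V}\big],
$$

which is the assertion. ∎

For $\mathrm{bc}=\varnothing$, the representation in [1, Proposition 1.1] requires only the root to lie in $\Lambda$. Our proof applies without change to that variant too.

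Fix $\gamma\in(d/h,1)$, and consider only $L>1$ with $L^\gamma\ge R_0$. The *core* of $\Lambda_L$ is $\Lambda_L^\circ=\Lambda_{L-L^\gamma}$. Let $E_L$ be the set of loops that stay in the core, and let $\Pi_L=\Pi_{\nu|_{E_L}}$. Define

$$
Y_n(L)=\Pi_L\big[e^{-V};\ \ell(\omega)=n\big],\qquad n\ge0.
$$

By Lemma 2.1, this is the Dirichlet partition function of $n$ particles in the core.

For $x,y\in\Lambda_L^\circ$ and $z\in\mathbb Z^d\setminus\{0\}$ we have

$$
|x-y-Lz|\ge L|z|_\infty-(L-L^\gamma)\ge L^\gamma|z|_\infty .\tag{2.1}
$$

The interaction across corridors will accordingly be measured by

$$
\varepsilon_L=\beta AL^{-\gamma h}\sum_{z\ne0}|z|_\infty^{-h}=o(L^{-d}).\tag{2.2}
$$

A locally finite shift-invariant measure on $\mathbb R^d$ is a multiple of Lebesgue measure. Hence, for $P\in\mathcal P_\theta$ and any jointly shift-invariant $a(f,\omega)\ge0$,

$$
\Big\langle P,\sum_{f\in\omega_\Lambda}a(f,\omega)\Big\rangle=|\Lambda|\,\overline a,\qquad\text{provided that }\ \overline a:=\Big\langle P,\sum_{f\in\omega_U}a(f,\omega)\Big\rangle<\infty .\tag{2.3}
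$$

**Lemma 2.2** (Most loops are confined). *In this situation, $\langle P,\sum_{f\in\omega\cap E_L}a(f,\omega)\rangle$ is at most $\overline a\,|\Lambda_L^\circ|$ and equals $(\overline a-o(1))L^d$ as $L\to\infty$.*

*Proof.* Loops in $E_L$ are rooted in the core, so (2.3) gives the upper bound. Conversely, $E_L$ contains every loop of diameter at most $R$ that is rooted in $\Lambda_{L-L^\gamma-2R}$. Apply (2.3) to $a\,\mathbf 1_{\{\operatorname{diam}f\le R\}}$. Let $L\to\infty$ and then, by monotone convergence, $R\to\infty$. ∎

Taking $P=Q$ and writing $E_L^1=\{f\in E_L:\ell(f)=1\}$, we get

$$
\nu(E_L)\sim\overline q\,L^d,\qquad\nu(E_L^1)\sim q_1L^d.\tag{2.4}
$$

## 3. Tiling arguments: Proof of Theorem 1.1

Section 3.1 describes the tiling. Sections 3.2 and 3.3 use it to bound $Y_n(L)$ from above and below, and Section 3.4 transfers these bounds to the three boundary conditions. We use three basic properties of relative entropy: it is convex, it is additive over products, and it does not increase when the same map is applied to both measures.

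### 3.1. Independent cells

Let $G$ be a law on finite subsets of $E_L$. Put $n_G=\langle G,\ell\rangle$ and

$$
\mathcal F_L(G)=H(G\mid Q_{\Lambda_L})+\langle G,V\rangle+\varepsilon_Ln_G^2 .
$$

Let $\omega^z$, $z\in\mathbb Z^d$, be independent with law $G$. For $J\subset\mathbb Z^d$, let $G_J$ be the law of $\omega^J=\bigcup_{z\in J}(\omega^z+Lz)$, and put $\Gamma_J=\bigcup_{z\in J}(\Lambda_L+Lz)$.

**Lemma 3.1** (Tiling). *Suppose that $n_G$ and $\mathcal F_L(G)$ are finite.*

(i) *For finite $J$, we have $H(G_J\mid Q_{\Gamma_J})+\langle G_J,V\rangle\le|J|\,\mathcal F_L(G)$.*

(ii) *We have $\chi^{(=)}(\beta,n_G/L^d)\le\mathcal F_L(G)/L^d$.*

*Proof.* Both $G_J$ and $Q_{\Gamma_J}$ are products over the cells, so

$$
H(G_J\mid Q_{\Gamma_J})=|J|\,H(G\mid Q_{\Lambda_L}).\tag{3.1}
$$

By (2.1), the interaction of $\omega^0$ with $\omega^z+Lz$ is at most $\beta AL^{-\gamma h}|z|_\infty^{-h}\,\ell(\omega^0)\ell(\omega^z)$ for $z\neq0$. Independence gives

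$$
\mathbb E\sum_{f\in\omega^0}\ \sum_{g\in\omega^{\mathbb Z^d}}T(f,g)\le\langle G,V\rangle+\varepsilon_Ln_G^2.\tag{3.2}
$$

The same holds for every cell, and (i) follows because $T\ge0$.

For (ii), let $P$ be the law of $\omega^{\mathbb Z^d}+u$, where $u$ is independent and uniform on $\Lambda_L$. Then $P\in\mathcal P_\theta$. For any $L\mathbb Z^d$-periodic measure $m$ on $\mathbb R^d$, the mean of $m(U-u)$ is $m(\Lambda_L)/L^d$. Apply this to the expected length and the expected energy of the loops of $\omega^{\mathbb Z^d}$ rooted in a given set. With (3.2), we obtain

$$
\langle P,N_U^{(\ell)}\rangle=\frac{n_G}{L^d},\qquad\langle P,\Phi_\beta\rangle\le\frac{\langle G,V\rangle+\varepsilon_Ln_G^2}{L^d}.
$$

For each fixed $u$, the cube $\Lambda_M-u$ meets at most $(M/L+2)^d$ cells. Restricting from these cells in (3.1), and using the shift invariance of $Q$ and convexity, we get

$$
H(P_{\Lambda_M}\mid Q_{\Lambda_M})\le(M/L+2)^d\,H(G\mid Q_{\Lambda_L}).
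$$

Thus $I_\beta(P)\le H(G\mid Q_{\Lambda_L})/L^d$, and so $F(P)\le\mathcal F_L(G)/L^d$. ∎

### 3.2. The upper bound for confined loops

**Proposition 3.2.** *For all $n\ge0$,*

$$
\log Y_n(L)\le L^d\big(\overline q-\chi^{(=)}(\beta,n/L^d)\big)+\varepsilon_Ln^2 .
$$

*Proof.* We may assume $Y_n(L)>0$. On subsets of $E_L$ we have $\Pi_L=e^{\overline qL^d}Q_{\Lambda_L}$. Hence

$$
\frac{dG}{dQ_{\Lambda_L}}=\frac{e^{\overline qL^d-V}}{Y_n(L)}\,\mathbf 1_{\{\omega\subset E_L,\ \ell(\omega)=n\}}
$$

defines a law $G$ with $n_G=n$. Its mean energy is finite, since $te^{-t}$ is bounded on $[0,\infty)$. Integrating the logarithm of the density against $G$ gives

$$
H(G\mid Q_{\Lambda_L})+\langle G,V\rangle=\overline qL^d-\log Y_n(L).
$$

Now apply Lemma 3.1(ii). ∎

### 3.3. The lower bound for confined loops

In this section $L=L_N$, and limits refer to $N\to\infty$ unless stated otherwise. Put

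$$
c=\log(\rho/q_1)+\beta\rho\,\alpha(v),\qquad c^+=\max\{c,0\}.
$$

Note that $(\beta,\rho)\in\mathcal D_v$ if and only if $c\le0$. The next lemma shows that $c$ bounds the cost of adding a particle.

**Lemma 3.3** (Adding particles). *Uniformly in $0\le n\le N$,*

$$
Y_N(L)\ge e^{-c(N-n)-o(N)}\,Y_n(L).
$$

*Proof.* Let $n<N$ and $b=\nu(E_L^1)$. A configuration with $n+1$ particles has at most $N$ loops of length one. Singling out one of them in the series defining $\Pi_L$ gives

$$
N\,Y_{n+1}(L)\ge\Pi_L\big[\#(\omega\cap E_L^1)\,e^{-V};\ \ell(\omega)=n+1\big]
=\Pi_L\Big[e^{-V(\omega)}\int_{E_L^1}e^{-W(f,\omega)}\,\nu(df);\ \ell(\omega)=n\Big].
$$

Here $W(f,\omega)=2\sum_{g\in\omega}T(f,g)$, because a loop of length one has no self-interaction.

For each $s\in[0,\beta]$, the map $f\mapsto f(s)$ sends $\nu|_{\{\ell=1\}}$ to $q_1$ times Lebesgue measure, by translation invariance. Therefore

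$$
\int_{E_L^1}W(f,\omega)\,\nu(df)\le\beta Nq_1\alpha(v)\qquad\text{if }\ell(\omega)=n.
$$

By Jensen's inequality, the inner integral above is at least $b\,e^{-\beta Nq_1\alpha(v)/b}$. Thus

$$
Y_{n+1}(L)\ge e^{-c_N}Y_n(L),\qquad\text{where }c_N=\log(N/b)+\beta q_1\alpha(v)N/b.
$$

By (2.4), $N/b\to\rho/q_1$, so $c_N\to c$. Iterating proves the lemma. ∎

**Proposition 3.4.** *For every $r\in[0,\rho]$,*

$$
\liminf_{N\to\infty}L^{-d}\log Y_N(L)\ge\overline q-\chi^{(=)}(\beta,r)-c^+(\rho-r).
$$

*Proof.* Fix $\delta>0$ and $P\in\mathcal P_\theta$ with $\langle P,N_U^{(\ell)}\rangle=r$ and $F(P)<\infty$. If there is no such $P$, there is nothing to prove.

*Step 1: choosing a cell.* Let $G$ and $Q'$ be the laws of $\omega\cap E_K$ under $P$ and $Q$, respectively. Lemma 2.2 gives $n_G<\rho K^d$, and $n_G/K^d\to r$ as $K\to\infty$. In particular $\varepsilon_Kn_G^2=o(K^d)$. By (2.3) and $T\ge0$, we have $\langle G,V\rangle\le K^d\langle P,\Phi_\beta\rangle$.

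On subsets of $E_K$ we have $Q'=e^{\overline qK^d-\nu(E_K)}Q_{\Lambda_K}$. So by (2.4),

$$
H(G\mid Q_{\Lambda_K})=H(G\mid Q')+\overline qK^d-\nu(E_K)\le H(P_{\Lambda_K}\mid Q_{\Lambda_K})+o(K^d).
$$

We can therefore fix $K$ such that

$$
\mathcal F_K(G)\le K^d\big(F(P)+\delta\big),\qquad r-\delta<n_G/K^d<\rho.\tag{3.3}
$$

*Step 2: tiling the core.* Use the construction of Section 3.1 with cell size $K$ and $J=\{z:\Lambda_K+Kz\subset\Lambda_L^\circ\}$. Then $|\Gamma_J|=|J|K^d\sim L^d$. Let

$$
\mathcal B=\big\{\omega\subset E_L:\ (r-\delta)L^d\le\ell(\omega)\le N\big\}.
$$

Under $G_J$, all loops lie in $E_L$, and $\ell(\omega)$ is a sum of $|J|$ i.i.d. variables with mean $n_G$. By (3.3) and the weak law of large numbers, $p:=G_J(\mathcal B)\to1$.

Let $\varphi=dG_J/dQ_{\Gamma_J}$. Keeping only configurations rooted in $\Gamma_J$, we get

$$
\Pi_L[e^{-V};\mathcal B]\ \ge\ e^{\overline q|\Gamma_J|}\,Q_{\Gamma_J}[e^{-V};\mathcal B]\ \ge\ e^{\overline q|\Gamma_J|}\,G_J[e^{-V-\log\varphi};\mathcal B].
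$$

Since $V\ge0$ and $\varphi\log\varphi\ge-1$, Lemma 3.1(i) shows that

$$
G_J[V+\log\varphi;\mathcal B]\le\langle G_J,V\rangle+H(G_J\mid Q_{\Gamma_J})+1\le|J|\,\mathcal F_K(G)+1 .
$$

Jensen's inequality for $G_J(\,\cdot\mid\mathcal B)$, followed by (3.3), now yields

$$
\log\Pi_L[e^{-V};\mathcal B]\ge\overline q\,|\Gamma_J|+\log p-\frac{|J|\,\mathcal F_K(G)+1}{p}\ge L^d\big(\overline q-F(P)-\delta-o(1)\big).\tag{3.4}
$$

*Step 3: fixing the particle number.* The quantity $\Pi_L[e^{-V};\mathcal B]$ is the sum of $Y_n(L)$ over $(r-\delta)L^d\le n\le N$. By Lemma 3.3, it is at most

$$
(N+1)\,e^{c^+(\rho-r+\delta)L^d+o(N)}\,Y_N(L).
$$

Combine this with (3.4), let $N\to\infty$ and then $\delta\downarrow0$, and optimize over $P$. ∎

### 3.4. Proof of Theorem 1.1 for the three boundary conditions

We continue to write $L=L_N$.

**Lemma 3.5** (Boundary conditions). *For $\mathrm{bc}\in\{\varnothing,\mathrm{Dir},\mathrm{per}\}$,*

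$$
e^{-o(N)}\,Y_N(L)\le Z_N^{(\mathrm{bc})}(\beta,\Lambda_L)\le e^{o(N)}\sum_{n=0}^NY_n(L).
$$

*Proof.* Write $\nu^{(\mathrm{bc})}=\nu'+\nu''$, where $\nu'$ is the part carried by loops that stay in the core. For every boundary condition, $\nu'$ is the restriction of $\nu$ to $\{f\in E_L:\ell(f)\le N\}$. By (2.4), its mass is at least

$$
\nu(E_L)-L^d\sum_{k>N}q_k=\overline qL^d-o(N).
$$

For $\mathrm{bc}\ne\mathrm{per}$, the mass of $\nu^{(\mathrm{bc})}$ is at most $\overline qL^d$. For $\mathrm{bc}=\mathrm{per}$, comparing a sum with an integral gives $\sum_{j\in\mathbb Z}e^{-j^2L^2/4t}\le1+\sqrt{4\pi t}/L$. The mass is then at most

$$
L^d\sum_{k\le N}\frac1k\Big((4\pi\beta k)^{-1/2}+L^{-1}\Big)^d\le\overline qL^d+O(L^{d-1}\log N).
$$

In all three cases, $\nu''$ has mass $o(N)$.

By (2.1), the torus distance and the Euclidean distance of two points of the core either coincide or are both at least $L^\gamma$. For at most $N$ particles in loops of $E_L$, the two versions of $V$ therefore differ by at most $\varepsilon_LN^2=o(N)$.

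Now apply Lemma 2.1 and split the configuration as $\omega'\cup\omega''$ according to $\Pi_{\nu'}\otimes\Pi_{\nu''}$. For the lower bound, keep only $\omega''=\emptyset$. For the upper bound, drop all interactions involving $\omega''$ and relax the constraint to $\ell(\omega')\le N$. Integrating out $\omega''$ then gives the total mass of $\Pi_{\nu''}$, which is $e^{o(N)}$. ∎

*Proof of Theorem 1.1.* For $n\le N$ we have $n/L^d\le\rho$. By Proposition 3.2 and (2.2),

$$
\max_{n\le N}\log Y_n(L)\le L^d\big(\overline q-\chi^{(\le)}(\beta,\rho)\big)+o(N).
$$

Lemma 3.5 turns this into (1.2).

Lemma 3.5 and Proposition 3.4 with $r=\rho$ give the lower bound $\overline q-\chi^{(=)}(\beta,\rho)$ for all $\beta$ and $\rho$. If $(\beta,\rho)\in\mathcal D_v$, then $c^+=0$, and taking the supremum over $r\in[0,\rho]$ gives the lower bound $\overline q-\chi^{(\le)}(\beta,\rho)$. This proves (1.3). ∎

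*Proof of Proposition 1.2.* The lower bound has just been shown. For the upper bound, let $N'\ge N$ be minimal with $\Lambda_{L_N}\subset\Lambda^\circ_{L_{N'}}$, so that $N'/N\to1$. Lemmas 2.1 and 3.3 give

$$
Z_N^{(\mathrm{Dir})}(\beta,\Lambda_{L_N})\le Y_N(L_{N'})\le e^{o(N)}\,Y_{N'}(L_{N'}).
$$

Since $N'/L_{N'}^d=\rho$, Proposition 3.2 completes the proof. ∎
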